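\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\ag}{\mathfrak{a}}
\newcommand{\bg}{\mathfrak{b}}
\newcommand{\kg}{\mathfrak{k}}
\newcommand{\lv}{\mathfrak{l}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Rm}{\hat{\mathrm{R}}}
\newcommand{\al}{\alpha}
\newcommand{\bt}{\beta}
\newcommand{\gm}{\gamma}
\newcommand{\dt}{\delta}
\newcommand{\si}{\sigma}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\psl}{\mathfrak{psl}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}

\newtheorem{thm}{Theorem}[section]
\newtheorem{propn}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
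\newtheorem{definition}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{Classical K-matrices and coideal subalgebras\\ of affine Lie superalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We describe all automorphism-valued solutions of the classical Reflection equation with the standard trigonometric $r$-matrix, for simple Lie algebras and for simple basic Lie superalgebras other than $\psl(2|2)$, in any polarization. A solution either comes from a Satake diagram or belongs to an explicit triangular family indexed by elements of the affine Weyl group. We also prove that these solutions account for all dense two-sided coideal subalgebras of infinite codimension in the loop algebra, apart from one series that exists only for $\psl(n|n)$.
\end{abstract}

\tableofcontents

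\section{Introduction}

Integrable boundary conditions are encoded by K-matrices, the solutions of the Reflection equation \cite{Cher,Skl}. Their main source is the theory of quantum symmetric pairs \cite{Let,K,AV}. That theory starts from a Satake diagram, defines a coideal subalgebra by generators, and obtains a K-matrix as an intertwiner. Supersymmetric pairs of finite type were introduced along these lines in \cite{SW,AMS1,AMS2}. Mudrov and Stukopin \cite{MS} carried the classical part of the construction over to non-twisted affine Lie superalgebras of general linear and orthosymplectic type. They listed the Satake diagrams and showed that each of them yields proper spherical subalgebras.

In all these works the shape of the generators is an assumption, and one would like to know what is lost by making it. For the classical Yang--Baxter equation the corresponding question was answered by Belavin and Drinfeld \cite{BD}, who derived their diagrams from the equation itself. For the Reflection equation, the complete lists that we know of were obtained by solving matrix equations in the natural module. Constant solutions of general linear type are classified in \cite{Mud}, graded twisted ones in \cite{AM}, and orthosymplectic ones are studied in small dimensions in \cite{RS}. Regelskis and Vlaar found the trigonometric solutions for $\mathfrak{sl}(N)$ in \cite{RV1}. Besides K-matrices of Satake type, their list contains triangular ones. Triangular coideal subalgebras for $\mathfrak{sl}(2)$ appear in \cite{BC}.

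In this paper we answer the question at the classical level, by one argument for all types and all polarizations. The exceptional superalgebras are included, and so are ordinary simple Lie algebras. The answer has two parts.

First, the Reflection equation is itself forced. A subalgebra $\kg$ of the loop algebra of $\g$ can be quantized to a coideal subalgebra only if it is a coideal for the Lie cobracket. We assume this, along with three conditions on the size of $\kg$: its values at a generic point fill $\g$, its pole orders are unbounded at both $0$ and $\infty$, and its codimension is infinite. We prove that $\kg$ then consists of all loops with $x(c/t)=K(t)x(t)$, where $K$ solves the classical Reflection equation. The only exception is a series in type $\psl(n|n)$, where $t\mapsto c/t$ is replaced with $t\mapsto -t$. Outside of that series, sphericity follows from the assumptions.

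Second, a solution $K$ is of one of two kinds. In the first kind, $\kg$ has exactly the generators postulated in \cite{MS}. In the second, $K$ is obtained from a diagonal solution by a product of exponentials of mutually orthogonal even root vectors, and we determine which products occur. These triangular solutions exist for every $\g$. Their subalgebras are spherical, and no Satake diagram produces them.

Several known ideas enter the proof. Coideal subalgebras are treated as Lagrangian subalgebras of the double, after Drinfeld \cite{Dr}. The relation between the classical Reflection equation and fixed point coideals is taken from \cite{BC,Sch}. The curve that carries $\kg$ is found from its ring of traces, as for dense subgroups \cite{Vin}. The use of Bruhat position for Lagrangian subalgebras follows the finite dimensional theory \cite{EL}, and the parametrization of flags is that of \cite{Deo,MR}. Orthogonal roots subject to a length condition of the same nature as ours appeared in \cite{HK}.

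Let us state the limits of the result. We do not quantize the subalgebras. We do not classify coideal subalgebras of finite codimension or with bounded pole order. For a Satake diagram, we prove that a K-matrix exists exactly when the subalgebra has infinite codimension, but we do not list the parameters for which this happens. The size of such subalgebras is the subject of the selection rules in \cite{RV2,AMS2,MS}.

Section \ref{Sec_Affine} recalls the double of a loop algebra, the Reflection equation and affine flags. In Section \ref{Sec_Main} we define three classes of subalgebras and state the theorems. Section \ref{Sec_Inv} attaches an involution to a coideal subalgebra, and Section \ref{Sec_Refl} analyses these involutions. Section \ref{Sec_Tri} constructs the triangular solutions, completes the proofs and gives examples.

\section{Affine Lie superalgebras and their doubles}
\label{Sec_Affine}

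Throughout, $\g$ is a simple complex Lie algebra or one of the Lie superalgebras $\mathfrak{sl}(m|n)$ with $m\ne n$, $\psl(n|n)$ with $n\geqslant 3$, $\mathfrak{osp}(m|2n)$, $D(2,1;a)$, $F(4)$, $G(3)$; see \cite{Kac}. It has a non-degenerate even invariant form $(\cdot,\cdot)$, unique up to a scalar. We fix an arbitrary triangular decomposition of $\g$, with Cartan subalgebra $\h$ and simple roots $\Pi$. The free abelian group $Q$ on $\Pi$ grades $\g$. Root spaces are one-dimensional, and distinct roots have distinct restrictions to $\h$. Subalgebras are $\Z_2$-graded and automorphisms are even.

We work with the affine algebra modulo its center, that is, with $L=\g[t,t^{-1}]$. It is graded by $\hat Q=Q\oplus\Z\dt$, where $t$ has weight $\dt$. Let $\Rm=\Rm^+\cup\Rm^-$ be its roots and $\hat\Pi=\Pi\cup\{\al_0\}$ the simple roots. A root is real if it is not a multiple of $\dt$. For a positive real root $\bt$ we choose root vectors $e_\bt,f_\bt$ of weights $\pm\bt$, and $h_\bt\in\h$ is the element dual to $\bt|_\h$. We have $L=\n_-\oplus\h\oplus\n_+$, and $\n_\pm$ are generated by the simple root vectors. Put $\bg_\pm=\h+\n_\pm$, $F=\C(t)$ and $\g_F=\g\otimes F$.

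\begin{definition}
A subalgebra $\kg\subset L$ is called spherical if $\kg+\bg_+=L$, and dense if $F\kg=\g_F$. It is called two-sided if there is no $m$ for which it is contained in $t^{-m}\g[t]$ or in $t^m\g[t^{-1}]$.
\end{definition}
\noindent
A spherical subalgebra is dense, because the lowest coefficients of its elements fill $\g$.

\subsection{Coideal subalgebras}

Put $L_+=\g((t))$ and $L_-=\g((t^{-1}))$. Denote by $\bar\n_\pm\subset\bar\bg_\pm$ the closures of $\n_\pm\subset\bg_\pm$ in $L_\pm$. We write $x=x_-+x_0+x_+$ for the triangular components of an element, and $Jx=x_+-x_-$. Each of $L_\pm$ carries the invariant form $\langle x,y\rangle$ equal to the constant term of $(x(t),y(t))$.

The double of $L$ is $D=L_+\oplus L_-$, with the difference of the two forms. Expansion at $0$ and $\infty$ embeds $\g_F$ in $D$. We have $D=L\oplus L^*$, where
$$
L^*=\{(x,y)\in\bar\bg_+\oplus\bar\bg_-\mid x_0+y_0=0\}.
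$$
Both summands are isotropic subalgebras, and $L^*$ is the full dual of $L$. The projection to $L$ is
\begin{equation}
\label{proj}
(x,y)\mapsto x_-+\tfrac12(x_0+y_0)+y_+ .
\end{equation}
The transpose of the bracket on $L^*$ is the standard cobracket $\partial\colon L\to L\otimes L$. It is a weight preserving cocycle vanishing on $\h$. Up to a common non-zero factor,
\begin{equation}
\label{cobracket}
\partial x\in x\wedge h_\bt+\n_\pm\otimes\n_\pm\qquad\mbox{for $x$ of real weight $\pm\bt$, $\ \bt>0$.}
\end{equation}

A subalgebra $\kg\subset L$ is a {\em coideal} if $\partial\kg\subset\kg\otimes L+L\otimes\kg$, or equivalently if its annihilator $\kg^\perp\subset L^*$ is a subalgebra. The subspace $\kg\oplus\kg^\perp$ is always Lagrangian, i.e.\ equal to its orthogonal complement in $D$. It is therefore a subalgebra exactly when $\langle[x,y],z\rangle$ vanishes on it. Thus $\kg$ is a coideal subalgebra if and only if $\kg\oplus\kg^\perp$ is a subalgebra of $D$, cf.\ \cite{Dr}.

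Consider an involution of $\g_F$ of the form
$$
(\si x)(t)=K(t)^{-1}x(\iota t),
$$
where $\iota$ is a M\"obius involution and $K$ is a rational function with values in $\Aut(\g)$.

\begin{definition}
We call $\si$ a reflection if $\iota t=c/t$ and $K$ preserves the form. We call it strange if $\iota t=-t$ and $K$ changes the sign of the form.
\end{definition}
\noindent
In both cases $\si$ extends to an involution of $D$ that changes the sign of the form, so $D^\si$ is a Lagrangian subalgebra. The subalgebra
$$
L^\si=L\cap D^\si=\{x\in L\mid x(\iota t)=K(t)x(t)\}
$$
spans the form $\g_F^\si$ of $\g_F$ over the field $F^\iota$, and it is a module over $\C[t,t^{-1}]^\iota$. Hence it is dense, two-sided and of infinite codimension. It determines $\iota$, through the ring of functions that preserve it, and then it determines $K$.

We say that $\si$ {\em splits} if $D^\si=L^\si+(D^\si\cap L^*)$. In that case $L^\si$ is a coideal with annihilator $D^\si\cap L^*$. A reflection gives an isometry $\si\colon L_+\to L_-$ with graph $D^\si$. By (\ref{proj}), it splits if and only if
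\begin{equation}
\label{pi}
\pi(y):=y_-+\tfrac12\bigl(y_0+(\si y)_0\bigr)+(\si y)_+\in L^\si\qquad\mbox{for all } y\in L_+ .
\end{equation}

\subsection{Evaluation functionals and the Reflection equation}

Identify $\g\otimes\g$ with $\End(\g)$. The standard trigonometric $r$-matrix is
$$
r(t,z)=\frac12\Bigl(\frac{z+t}{z-t}+J\Bigr).
$$
For $z\in\C^\times$ and $a\in\g$, the function $r(\cdot,z)a$ belongs to $L^*$. The residue theorem gives
\begin{equation}
\label{eval}
\langle r(\cdot,z)a,x\rangle=(a,x(z)),\qquad x\in L.
\end{equation}
The classical Reflection equation for a function $K$ with values in $\Aut(\g)$ and for $c\in\C^\times$ reads
\begin{equation}
\label{RE}
r(c/t,c/z)+K(t)\,r(t,z)\,K(z)^*=K(t)\,r(t,c/z)+r(c/t,z)\,K(z)^*,
\end{equation}
where $*$ is the adjoint with respect to the form. When $K$ is conjugation by a matrix, this is the classical limit of the equation in \cite{Skl}. Outer automorphisms give its twisted versions.

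\begin{propn}
\label{RE=split}
A holomorphic solution of (\ref{RE}) on a connected open subset of $\C^\times$ is rational and defines a reflection. A reflection satisfies (\ref{RE}) if and only if it splits.
\end{propn}
\begin{proof}
The residue of (\ref{RE}) at $t=z$ gives $KK^*=1$. The equation then becomes
\begin{equation}
\label{RE2}
K(t)X_z(t)=X_z(c/t),\qquad X_z(t)=r(t,c/z)K(z)-r(t,z).
\end{equation}
Fix $z$ with $z^2\ne c$. The rational function $X_z$ has a non-zero scalar residue at $z$, so it is generically invertible. Thus $K(t)=X_z(c/t)X_z(t)^{-1}$ is rational, and $K(c/t)K(t)=1$.

Now let $\si$ be a reflection. Equation (\ref{RE2}) says that the elements $X_za\in L^*$ lie in $D^\si$ for generic $z$ and all $a\in\g$. By (\ref{eval}), their common annihilator in $L$ is $L^\si$. If $\si$ splits, they lie in $(L^\si)^\perp\subset D^\si$. Conversely, suppose they lie in $D^\si$. They are then orthogonal to $D^\si$ and to $L^*$, hence to the projection of $D^\si$ to $L$. That projection is therefore contained in $L^\si$.
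\end{proof}

\subsection{Automorphisms and affine flags}
\label{Sec_Flags}

Let $G$ be the simply connected group with Lie algebra $[\g_{\bar0},\g_{\bar0}]$, and $T=\mathrm{Hom}(Q,\C^\times)$. The even derivations of $\g$ are spanned by $\ad\g_{\bar0}$ and $\mathrm{Lie}\,T$, see \cite{Kac}; this is what fails for $\psl(2|2)$. Hence the identity component of $\Aut(\g)$ is a reductive group with maximal torus $T$, generated by $T$ and the image of $G$. Every component contains an element normalizing $T$.

Let $I\subset G(\C((t)))$ be the Iwahori subgroup defined by $\bg_+$. Denote by $N_+$ the group of automorphisms of $L_+$ generated by the pro-unipotent radical of $I$ and by the loops in $T(\C[[t]])$ equal to $1$ at $t=0$. Define $N_-\subset\Aut(L_-)$ in the opposite way. An element of $N_+$ (respectively $N_-$) adds to a weight vector only terms of higher (respectively lower) weight. Let $U_-\subset G(\C[t^{-1}])$ consist of the loops whose value at $\infty$ is lower unipotent. It acts on $L$ and on $L_\pm$, and its action on $L_-$ is by elements of $N_-$. An automorphism of $L$ is called {\em monomial} if it permutes the weight spaces according to an automorphism of $\hat Q$. We denote the two by the same letter.

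The affine Weyl group $W$ of $G$ is generated by the reflections $s_\gm$ in even real roots. It is a Coxeter group, with length $\ell$ and Bruhat order $\leqslant$. The root $\al_s$ of a simple reflection $s$ is simple in $\Rm^+_{\bar0}$, though it need not belong to $\hat\Pi$.

A point $p$ of the flag variety $G(\C((t)))/I$ lies in $U_-vI\cap IwI$ for a unique pair $v,w\in W$, which we call its {\em position}. The points with the same image as $p$ in the partial flag variety of type $s$ form a projective line, the $s$-line of $p$. On this line the second entry of the position takes the values $w$ and $ws$, the shorter one at exactly one point. The first entry takes the values $v$ and $vs$, the longer one at exactly one point. For these facts see \cite{Kum}.

Fix a reduced word for each $w\in W$. For $v\leqslant w$ define a sequence $\Gamma(v,w)$ of positive even roots by induction along the word. Put $\Gamma(1,1)=\varnothing$. If $s$ is the last letter, put
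$$
\Gamma(v,w)=\Gamma(vs,ws)\quad\mbox{if } vs<v,\qquad
\Gamma(v,w)=\bigl(\Gamma(v,ws),\,v\al_s\bigr)\quad\mbox{if } vs>v,
$$
using the shortened word for $ws$. If $\Gamma(v,w)=(\gm_1,\ldots,\gm_k)$, then $k=\ell(w)-\ell(v)$ and $wv^{-1}=s_{\gm_1}\cdots s_{\gm_k}$. Set
\begin{equation}
\label{g}
g=\exp(b_1f_{\gm_1})\cdots\exp(b_kf_{\gm_k})\in U_-,\qquad b_i\in\C^\times.
\end{equation}
The next lemma is a part of the Deodhar decomposition \cite{Deo,MR}.

\begin{lemma}
\label{flags}
The points $gvI$ with $g$ as in (\ref{g}) are distinct and have position $(v,w)$. If $p$ is any point of position $(v,w)$, then $v\leqslant w$ and $\dim Tp\leqslant\ell(w)-\ell(v)$. In the case of equality, $p$ is one of the points $gvI$.
\end{lemma}
\begin{proof}
We use induction on $\ell(w)$, the case $w=1$ being trivial. Let $s$ be the last letter of $w$, and let $p'\ne p$ be the point on the $s$-line of $p$ whose position is $(v',ws)$. The map $p\mapsto p'$ is $T$-equivariant, so $\dim Tp\leqslant\dim Tp'+1$. There are three cases, and $v'\leqslant ws$ implies $v\leqslant w$ in each.

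If $vs<v$, then $v'=vs$ and $p$ is determined by $p'$. Hence $\dim Tp=\dim Tp'$, and $p'=gvsI$ if and only if $p=gvI$.

If $vs>v$ and $v'=v$, write $p'=g'vI$ with $g'\in U_-$. The possible points $p$ are exactly $g'\exp(bf_{v\al_s})vI$ with $b\ne0$. Equality for $p$ implies equality for $p'$.

If $vs>v$ and $v'=vs$, then $\dim Tp\leqslant\ell(w)-\ell(v)-1$, so equality is impossible. The first two cases give the remaining assertions.
\end{proof}

\section{Spherical subalgebras and the classification}
\label{Sec_Main}

\subsection{Satake subalgebras}

Let $\hat\Pi=\hat\Pi_\bullet\sqcup\hat\Pi_\circ$ be a partition into black and white roots, with $\hat\Pi_\circ\ne\varnothing$. Give degree $0$ to the black roots and degree $1$ to the white ones. This defines a grading $L=\bigoplus_jL^j$, and $\lv=L^0$ is a finite dimensional Levi subalgebra containing $\h$.

A {\em Satake datum} is such a partition together with an involution $\theta$ of $\hat Q$. We require that $\theta$ preserve $\Rm$, the parity and the inner product, fix $\hat\Pi_\bullet$, send $\dt$ to $-\dt$, and reverse the degree. Then $\theta$ acts on $\h$. Modulo black roots, $\tilde\al=-\theta\al$ equals $\tau\al$ for an involutive permutation $\tau$ of $\hat\Pi_\circ$. The pair $(\hat\Pi_\bullet,\tau)$ is the decorated Dynkin diagram of \cite{MS}, from which we take the generators below.

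\begin{definition}
A Satake subalgebra is generated by $\h^\theta$, by $e_\al,f_\al$ with $\al\in\hat\Pi_\bullet$, and by
$$
x_\al=e_\al+c_\al f_{\tilde\al}+\grave c_\al h_\al,\qquad\al\in\hat\Pi_\circ .
$$
Here $c_\al\in\C^\times$ and $\grave c_\al\in\C$, with $\grave c_\al=0$ unless $\al$ is even and $\tilde\al=\al$.
\end{definition}

\begin{lemma}
\label{Satake-basic}
A Satake subalgebra $\kg$ is a coideal. For $j>0$, every element of $L^j$ or $L^{-j}$ is a homogeneous component of an element of $\kg\cap(L^{-j}+\ldots+L^j)$. In particular, $\kg+\bg_\pm=L$, and $\kg$ is dense and two-sided.
\end{lemma}
\begin{proof}
It suffices to check the coideal property on generators, and only $x_\al$ needs attention. In the second summand of (\ref{cobracket}) for $f_{\tilde\al}$, one tensor factor has degree $0$ and so lies in $\kg$. Modulo such terms,
$$
\partial x_\al=x_\al\wedge h_\al+c_\al f_{\tilde\al}\wedge(h_{\tilde\al}-h_\al),
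$$
and $h_{\tilde\al}-h_\al\in\h^\theta$.

The spaces $L^{\pm1}$ are the sums of the $\lv$-modules $V^\pm_\al$ generated by $e_\al$ and by $f_\al$, for $\al\in\hat\Pi_\circ$. The modules $V^+_\al$ and $V^-_\al$ are dual to each other. A non-zero $\hat Q$-graded submodule of $V_\al^-$ has an annihilator that misses $e_\al$, so it contains $f_\al$. Hence $f_{\tilde\al}$ generates $V^-_{\tau\al}$. Applying black root vectors to the $x_\al$, we obtain the second claim for $j=1$. It follows for all $j$ because $L^{\pm1}$ generates $\sum_{j>0}L^{\pm j}$.
\end{proof}

\subsection{Diagonal and triangular subalgebras}

We call a Satake subalgebra {\em diagonal} if $\theta$ is the identity on $\h$. For white $\al$, the weight $\al-\theta\al$ is then a multiple of $\dt$ of degree $2$, so $\deg\dt\leqslant2$. Thus there is either one white node of mark $1$ or $2$, or there are two white nodes of mark $1$. Conversely, any such partition carries the Satake datum $\theta\bt=\bt-m(\deg\bt)\dt$, where $m=2/\deg\dt$. A diagonal subalgebra is generated by $\lv$ and the elements $(1+c_\al t^{-m})e_\al$, $\al\in\hat\Pi_\circ$.

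For such a partition let $\Phi=\theta\Rm^-$. It consists of the roots of positive degree and the negative roots of degree $0$. Its even part is $v\Rm^+_{\bar0}$, where $v\in W$ is the longest element in the Weyl group of $\lv_{\bar0}$. For a set $\Psi$ of roots, let $N(\Psi)$ be the number of negative roots in $\Psi$, both even and odd.

\begin{definition}
\label{def-tri}
An element $\om\in W$ is admissible if $\om^2=1$ on $\h$, $\ v\leqslant\om v$, and
$$
N(\om\Phi)=N(\Phi)+\rk(1-\om)|_\h .
$$
A triangular subalgebra is a subalgebra $g(\kg_0)$, where $\kg_0$ is diagonal and $g$ is the element (\ref{g}) for $\Gamma(v,\om v)$, with admissible $\om\ne1$.
\end{definition}
\noindent
We will see that the roots $\gm_i$ occurring in $g$ are mutually orthogonal and have degree $1$.

\subsection{Strange subalgebras and the main theorems}

\begin{definition}
A strange subalgebra is $L^\si$, where $\g=\psl(n|n)$ and $\si$ is a strange involution that preserves $\n_+$, $\h$ and $\n_-$.
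\end{definition}
\noindent
Such a $\si$ permutes the simple root vectors up to scalars. For an example, suppose that the $i$-th and $(2n+1-i)$-th basis vectors of $\C^{n|n}$ have opposite parities for all $i$. The odd skew-diagonal form defines the periplectic involution of $\g$, and one can take it for a constant $K$.

\begin{thm}
\label{thm-coideal}
Let $\kg\subset L$ be a dense two-sided subalgebra of infinite codimension. Then $\kg$ is a coideal if and only if it is Satake, triangular or strange. These cases exclude one another. The subalgebra is spherical in the first two cases and is not spherical in the third.
\end{thm}

\begin{thm}
\label{thm-RE}
The assignment
$$
(c,K)\mapsto\{x\in L\mid x(c/t)=K(t)x(t)\}
$$
is a bijection from the solutions of the Reflection equation (\ref{RE}) onto the set formed by the Satake subalgebras of infinite codimension and all triangular subalgebras. A triangular subalgebra determines $\kg_0$, $\om$ and $b_1,\ldots,b_k$. Its K-matrix is $g(c/t)K_0(t)g(t)^{-1}$, where $K_0$ is the $T$-valued solution attached to $\kg_0$.
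\end{thm}

\begin{corollary}
A spherical coideal subalgebra of $L$ is Satake, or is triangular, or has finite codimension, or lies in $t^m\g[t^{-1}]$ for some $m$.
\end{corollary}
\noindent
The last two possibilities do occur. Examples are the loops in $\mathfrak{sl}(2)$ that are upper triangular at a given point, and $\g[t^{-1}]$. Sphericity alone is much less restrictive: the subalgebra $\g[t^{-1}+P(t)]$ is spherical for every polynomial $P$.

\section{From coideal subalgebras to involutions}
\label{Sec_Inv}

\subsection{The ring of traces}

\begin{propn}
\label{traces}
Let $\kg\subset L$ be a dense two-sided subalgebra. There exist a subalgebra $A\subset\C[t,t^{-1}]$, with field of fractions $E$, and a non-zero ideal $A'\subset A$ such that:
\begin{itemize}
\item[i)] $A$ contains an element with poles at both $0$ and $\infty$;
\item[ii)] $E\kg$ is an $E$-form of $\g_F$, and $A'\kg\subset\kg$;
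\item[iii)] if $E=F$, then $\kg$ has finite codimension.
\end{itemize}
\end{propn}
\begin{proof}
Put $d=\dim\g$. The adjoint module is simple, and it has no odd automorphism because its zero weight space is even. Hence $\ad\g$ generates the full matrix algebra $\End(\g)$. Let $\mathcal M$ be the unital associative $\C$-algebra generated by $\ad\kg$. By density, it contains an $F$-basis $M_1,\ldots,M_{d^2}$ of $\End(\g)\otimes F$.

Let $A$ be generated by the ordinary traces of the elements of $\mathcal M$. By Cramer's rule,
$$
\mathcal M\subset\Delta^{-1}\textstyle\sum_iAM_i,\qquad\Delta=\det(\tr M_iM_j)\in A\setminus\{0\}.
$$
If $A$ had no poles at $0$, or none at $\infty$, then the pole orders of $\kg$ would be bounded there. This proves i). The inclusion also shows that $E$-independent elements of $\kg$ are $F$-independent, so $E\kg$ is a form.

By a theorem of Razmyslov, see \cite[\S1.4]{Row}, there is a multilinear polynomial $P(X_1,\ldots,X_{d^2};Y_1,Y_2,\ldots)$, alternating in the $X_i$, whose values on $d\times d$ matrices are scalar and not all zero. Let $A'$ be the span of its values on $\mathcal M$. It is non-zero, lies in $A\cap\mathcal M$, and therefore preserves $\kg$. Since $P$ is alternating in $d^2$ variables,
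$$
\textstyle\sum_iP(\ldots,MX_i,\ldots;Y)=d\,\tr(M)\,P(X;Y).
$$
Hence $A'$ is an ideal of $A$.

By i), $\C[t,t^{-1}]$ is a finite $A$-module. If $E=F$, it follows that $A'$ contains a non-zero ideal of $\C[t,t^{-1}]$. By density, $\kg$ then contains $aL$ for some non-zero Laurent polynomial $a$.
\end{proof}

\subsection{The degree of a coideal subalgebra}

\begin{propn}
\label{degree-two}
A dense two-sided coideal subalgebra $\kg$ of infinite codimension equals $L^\si$, where $\si$ is a reflection or a strange involution, and $\si$ splits.
\end{propn}
\begin{proof}
In the notation of Proposition \ref{traces}, we have $1<[F:E]<\infty$, and $E=\C(u)$ by L\"uroth's theorem. Choose an $E$-basis $x_1,\ldots,x_d\in\kg$ of $E\kg$, homogeneous in parity. Let $z$ be a generic point. Then the fiber of $u$ through $z$ consists of $[F:E]$ distinct points of $\C^\times$, and the $x_i$ evaluate to a basis of $\g$ at each of them.

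Take $z'\ne z$ in this fiber. The structure constants of the $x_i$ lie in $E$, so $\varphi\colon x_i(z)\mapsto x_i(z')$ is an automorphism of $\g$. It multiplies the form by a scalar $\kappa$, and $x(z')=\varphi x(z)$ for all $x\in\kg$. By (\ref{eval}),
$$
\xi=r(\cdot,z')\varphi b-\kappa\,r(\cdot,z)b\in\kg^\perp\qquad\mbox{for every } b\in\g .
$$
Choose a non-zero $a\in A'$ vanishing at $z$, and hence at $z'$. For $x\in\kg$, the function $[\xi,ax]$ has no poles on $\C^\times$. It belongs to the subalgebra $\kg\oplus\kg^\perp$ and to $L$, so it belongs to $\kg$. Thus $\ad\xi$ preserves $E\kg$. Expanding $\xi$ in an $E$-basis of $F$ that contains $1$, and using that $\g$ has no center, we obtain $\xi\in E\kg$.

The coordinates of $\xi$ in the basis $x_i$ are therefore functions of $u$. For $b\ne0$, one of them has a pole at $z$, so $\xi$ has a pole at every point of the fiber. But $\xi$ has only two poles. Hence $[F:E]=2$, and $E\kg=\g_F^\si$ for an involution $\si$ over the Galois involution $\iota$. Here $z'=\iota z$ and $\varphi=K(z)$.

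The scalar $\kappa$ is constant on each component of $\Aut(\g)$, so it does not depend on $z$. Comparing the residues at $t=z$ in $\xi(\iota t)=K(t)\xi(t)$, we find
$$
z\,\iota'(z)/\iota(z)=-1/\kappa .
$$
So $\iota$ preserves $\{0,\infty\}$. Either $\iota t=c/t$ and $\kappa=1$, or $\iota t=-t$ and $\kappa=-1$.

It remains to prove that $\kg\oplus\kg^\perp=D^\si$. Let $\bar E$ be the ring of $\iota$-invariants in $\C((t))\oplus\C((t^{-1}))$. Since $E\kg$ is perfect, $D^\si$ is spanned by the elements $\la[x,y]$ with $\la\in\bar E$ and $x,y\in\kg$. Write
$$
\la[x,y]=[ax,\,a^{-1}\la y],
$$
where $a\in A'$ has poles of sufficiently high order at both $0$ and $\infty$. Then $ax\in\kg$, and $a^{-1}\la y$ lies in $D^\si\cap L^*\subset\kg^\perp$. Thus $D^\si\subset\kg\oplus\kg^\perp$. Both subspaces are Lagrangian, so they coincide.
\end{proof}

For Lie algebras, density follows from the irreducibility that is normally required of a boundary symmetry.

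\begin{propn}
Let $\g$ be a simple Lie algebra. An infinite dimensional coideal subalgebra that acts irreducibly on a non-trivial finite dimensional evaluation module is dense.
\end{propn}
\begin{proof}
The algebra $\mathfrak s=F\kg$ has a faithful absolutely irreducible representation by traceless matrices, so it is semisimple. It has finitely many ideals, and the form is non-degenerate on it. Take a generic point $z$. The elements $x\in\kg$ with $x(z)=0$ span a non-zero ideal $\mathfrak s_1$ of $\mathfrak s$. For $b\in\mathfrak s(z)^\perp$ we have $r(\cdot,z)b\in\kg^\perp$, and as above $[r(\cdot,z)b,\mathfrak s_1]\subset\mathfrak s$. Taking the residue gives $[b,\mathfrak s_1(z)]\subset\mathfrak s(z)\cap\mathfrak s(z)^\perp=0$. So $\mathfrak s_1(z)$ is a non-zero ideal of $\g$, and $\mathfrak s=\g_F$.
\end{proof}

\subsection{Strange involutions}

\begin{propn}
\label{strange}
A strange involution $\si$ splits if and only if $L^\si$ is a strange subalgebra. Such a subalgebra is not spherical.
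\end{propn}
\begin{proof}
An automorphism that changes the sign of the form can exist only if the Killing form of $\g$ vanishes. No odd power of it can preserve a simple ideal of $\g_{\bar0}$. This excludes $\mathfrak{osp}(2n+2|2n)$ and $D(2,1;a)$. Hence $\g=\psl(n|n)$, and $\si$ exchanges the two ideals $\mathfrak{sl}(n)\otimes F$.

Suppose that $\si$ splits. Here $D^\si=L_+^\si\oplus L_-^\si$. By (\ref{proj}), $L_+^\si$ is stable under $y\mapsto y_-+\frac12y_0$. So both $L_+^\si$ and $L^\si$ are stable under the three triangular projections. As $L_+^\si$ is Lagrangian, $\h\cap L^\si$ has dimension $\frac12\dim\h=n-1$. It meets neither ideal, so it projects onto the Cartan subalgebras of both. Thus $\si$ preserves $\h$ and induces a permutation $\bt\mapsto\bt'$ of the roots of $\g$.

Let $\bt'\ne\bt$, with root vectors $y,y'\in\g$. The elements of $L^\si$ in $Fy+Fy'$ are
$$
a(t)P(t)\,y+a(-t)P'(t)\,y',\qquad a\in\C[t,t^{-1}],
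$$
for certain non-zero Laurent polynomials $P,P'$. This space is stable under projection to $\n_+$. Take $a=t^j$ for all $j$. A proper non-zero truncation of $t^jP$ cannot be divisible by $P$, so $P$ is a monomial, and so is $P'$. Moreover, the two summands have weights of the same sign.

No even root is fixed, and some pair of opposite odd roots is not fixed. The corresponding root vectors generate $\g$, so $\si$ is a monomial automorphism of $L$, fixing the weight $\dt$. If $\bt'=\bt$, then $\si^2=1$ shows that $\si$ fixes every weight $\bt+j\dt$. Hence $\si$ preserves $\Rm^+$.

Conversely, if $\si$ preserves $\n_\pm$ and $\h$, then it preserves $L$ and $L^*$, so it splits. The image of $L^\si$ in $L/\bg_+$ is $\n_-^\si\ne\n_-$.
\end{proof}

\section{Solutions of the Reflection equation}
\label{Sec_Refl}

\subsection{Two decompositions of a reflection}
\label{Sec_Two}

Let $\si\colon L_+\to L_-$ be a reflection, not necessarily split. It is the composition of $t\mapsto c/t$ with a $\C((t))$-point of $\Aut(\g)$. By Section \ref{Sec_Flags}, we can write $\si=n_1\theta_1g_1^{-1}$ with $n_1\in N_-$, monomial $\theta_1$, and $g_1\in G(\C((t)))$. Multiplying $\theta_1$ and $g_1$ by a representative of an element of $W$, we arrange that $\theta_1\Rm^+_{\bar0}=\Rm^-_{\bar0}$. Then $\theta_1I\theta_1^{-1}\subset N_-T$.

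Let $(v,w)$ be the position of $p=g_1I$, and choose any $g\in U_-$ with $p=gvI$. The Birkhoff and Bruhat decompositions of $g_1$ give
\begin{equation}
\label{two}
\si=n\,\theta\,g^{-1}=n_-\,\eta\,n_+,\qquad n,n_-\in N_-,\quad n_+\in N_+ .
\end{equation}
Here $\theta$ and $\eta$ are monomial isometries sending $\dt$ to $-\dt$. On weights and on $\h$, the product $\eta^{-1}\theta$ acts as $\om=wv^{-1}$. Put
$$
\bg'=\si^{-1}(\bar\bg_-),\qquad\n'=\si^{-1}(\bar\n_-),\qquad\Phi=\theta^{-1}\Rm^-,\qquad\ag=\{y_0\mid y\in\n'\}.
$$
The subspaces $\bg'$ and $\n'$ are orthogonal complements in $L_+$. So the orthogonal complement $\ag^\perp$ in $\h$ equals $\h\cap\bg'$. The even part of $\bg'$ is the Borel subalgebra corresponding to $p$, whence $\dim Tp=\dim\ag$.

\begin{lemma}
\label{Cartan}
\begin{itemize}
\item[i)] $(\si y)_0=\eta y_0$ for $y\in\bg'\cap\bar\bg_+$, and $(\si y)_0=\theta y_0$ for $y\in\bg'\cap\bg_-$. In particular, $\om=1$ on $\ag^\perp$.
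\item[ii)] $N(\om\Phi)\geqslant N(\Phi)+\dim\ag$. Equality holds if and only if
\begin{equation}
\label{b-split}
\bg'=(\bg'\cap\bar\bg_+)+(\bg'\cap\bg_-),
\end{equation}
and then $\ell(w)-\ell(v)=\dim\ag$.
\end{itemize}
\end{lemma}
\begin{proof}
Part i) follows from (\ref{two}), because $N_\pm$ does not change the Cartan component of an element of $\bar\bg_\pm$. Next, (\ref{two}) gives
$$
\dim\bg'/(\bg'\cap\bar\bg_+)=N(\om\Phi),\qquad\dim(\bg'\cap\bg_-)=N(\Phi)+\dim\h .
$$
The natural map from the second space to the first has kernel $\ag^\perp$, and it is onto exactly when (\ref{b-split}) holds. The even parts of the two spaces have dimensions $\ell(w)$ and $\ell(v)+\dim\h$.
\end{proof}

\subsection{Satake datum of a split reflection}

In the rest of this section $\si$ splits, and $\kg=L^\si$. Note that $\kg\cap\bg_-\subset\bg'$. By (\ref{pi}), $y-\pi(y)\in\bg'\cap\bar\bg_+$ for all $y\in L_+$, and $\pi(y)\in\bg_-$ for $y\in\bg'$. Therefore
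\begin{equation}
\label{sums}
L_+=\kg+(\bg'\cap\bar\bg_+),\qquad\bg'=(\kg\cap\bg_-)+(\bg'\cap\bar\bg_+).
\end{equation}
In particular, $\kg$ is spherical and (\ref{b-split}) holds.

\begin{lemma}
\label{orthogonal}
The operators $\eta$, $\theta$ and $\om$ are involutive on $\h$, and $\kg\cap\h=\h^\eta$. We have $\h=\ag\oplus\ag^\perp$, with $\theta=1$ and $\om=-1$ on $\ag$. The element $g$ can be taken in the form (\ref{g}), and then $h_{\gm_1},\ldots,h_{\gm_k}$ is an orthogonal basis of $\ag$.
\end{lemma}
\begin{proof}
By Lemma \ref{Cartan} i), $\kg\cap\h\subset\h^\eta$. For $h\in\h$ we have $\pi(n_+^{-1}h)=\frac12(h+\eta h)\in\kg$. Hence $\eta^2=1$ on $\h$, and $\kg\cap\h=\h^\eta$.

Let $y\in\n'$. Then $\pi(y)=y_-+\frac12y_0$ is a $\si$-fixed element of $\bg'\cap\bg_-$, so $\theta y_0=y_0$. The element $y-\pi(y)\in\bg'\cap\bar\bg_+$ has Cartan component $\frac12y_0$, and its image under $\si$ has Cartan component $-\frac12y_0$. So $\eta y_0=-y_0$. Thus $\om=-1$ on $\ag$, while $\om=1$ on $\ag^\perp$. Consequently $\h=\ag\oplus\ag^\perp$. Since $\theta=\eta$ on the $\eta$-stable subspace $\ag^\perp$, the operator $\theta$ is involutive on $\h$.

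By Lemma \ref{Cartan} ii), $\dim Tp=\ell(w)-\ell(v)$. Lemma \ref{flags} provides $g$ of the form (\ref{g}) with $k=\dim\ag$. The image of $1-s_{\gm_1}\cdots s_{\gm_k}$ on $\h$ is $\ag$, and it lies in the span of the $h_{\gm_i}$. So these vectors form a basis of $\ag$. The product $s_{\gm_2}\cdots s_{\gm_k}=s_{\gm_1}\om$ is an involution of $\h$ whose $(-1)$-eigenspace is $\ag\cap h_{\gm_1}^\perp$. By the same argument, this space is spanned by $h_{\gm_2},\ldots,h_{\gm_k}$. Orthogonality follows by induction.
\end{proof}

Consider the reflection $\si_0=g^{-1}\si g=(g^{-1}n)\theta$, and put $\kg_0=L^{\si_0}=g^{-1}(\kg)$.

\begin{lemma}
\label{datum}
Let $\hat\Pi_\bullet$ be the set of simple roots fixed by $\theta$. Then $(\hat\Pi_\bullet,\theta)$ is a Satake datum. The subalgebra $\lv\cap\n_-$ lies in $\kg_0$ and is fixed by $\theta$ pointwise.
\end{lemma}
\begin{proof}
Let $Z$ be the set of negative roots $\bt$ with $\theta\bt<0$. For $f$ of weight $\bt\in Z$, the element $y=gf$ lies in $\n'\cap\n_-$. Hence $y=\pi(y)\in\kg$, that is, $\si_0f=f$. The highest component of $\si_0f$ is $\theta f$, so $\theta f=f$. Thus $Z$ consists of the $\theta$-fixed negative roots.

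If $\bt\in Z$ and $-\bt$ is not simple, then $\bt$ is a sum of two negative roots. At least one of them is sent by $\theta$ to a negative root. It is therefore fixed, and so is the other. By induction on the height, $Z$ is the set of negative roots in $\Z\hat\Pi_\bullet$. As $\theta\dt=-\dt$, there is at least one white root.

It follows that $\theta$ exchanges the roots of positive and of negative degree. So $-\theta$ permutes the white simple roots modulo the black ones, and $\theta$ reverses the degree. Finally, $\theta^2$ preserves $\Rm^+$ and is trivial on $\h$. It acts on each string $\bt+\Z\dt$ by a shift, which must then be zero.
\end{proof}

\subsection{The Satake case}

\begin{propn}
\label{k=0}
If $k=0$, then $\kg$ is a Satake subalgebra with datum $(\hat\Pi_\bullet,\theta)$.
\end{propn}
\begin{proof}
Now $g=1$, $\om=1$, $\si=n\theta$ and $\kg\cap\h=\h^\theta$. For $\al\in\hat\Pi$ put $y=\theta^{-1}e_\al$. Since $\al$ is simple, $\si y=ne_\al$ lies in $e_\al+\C h_\al+\bar\n_-$.

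Let $\al$ be black. The isometry $\theta$ fixes $f_\al$, so $y=e_\al$. Then $\pi(y)\in e_\al+\C h_\al$ and $h_\al\in\h^\theta$, whence $e_\al\in\kg$.

Let $\al$ be white. Then $y=c_\al f_{\tilde\al}$ with $c_\al\ne0$, and
$$
\pi(y)=e_\al+c_\al f_{\tilde\al}+\grave c_\al h_\al\in\kg .
$$
For odd $\al$ the last term vanishes by parity. If $\al$ is non-zero on $\h^\theta$, a commutator with $\h^\theta$ removes that term. If $\al$ vanishes on $\h^\theta$, then $\theta\al=-\al+j\dt$, and $\theta^2=1$ forces $j=0$.

So $\kg$ contains a Satake subalgebra $\kg'$. We have $\kg'+\bg_-=L$ by Lemma \ref{Satake-basic}. Also $\kg\cap\bg_-\subset\bg'\cap\bg_-=\lv\cap\bg_-$, so that $\kg\cap\bg_-=\h^\theta+(\lv\cap\n_-)\subset\kg'$. Hence $\kg=\kg'$.
\end{proof}

\subsection{The triangular case}

\begin{propn}
\label{k>0}
If $k>0$, then $\kg$ is triangular, and all $\gm_i$ have degree $1$.
\end{propn}
\begin{proof}
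For $y\in\n'$ we have $Jy=y-2\pi(y)\in\bg'$. Consequently
\begin{equation}
\label{isotropy}
\langle Jgx,gx'\rangle=0
\end{equation}
for all weight vectors $x,x'$ of positive degree. The torus $T$ preserves $J$ and the form, and it rescales $b_1,\ldots,b_k$ independently, by Lemma \ref{orthogonal}. So (\ref{isotropy}) is a polynomial identity in the $b_i$. Take the coefficient of $b_i$ in the case when the weights of $x$ and $x'$ add up to $\gm_i$:
$$
0=\langle J[f_{\gm_i},x],x'\rangle+\langle Jx,[f_{\gm_i},x']\rangle=-2\langle f_{\gm_i},[x,x']\rangle .
$$
The commutators $[x,x']$ span $\sum_{j\geqslant2}L^j$, so $\deg\gm_i\leqslant1$.

Degree $0$ is impossible. Indeed, suppose that $\deg\gm_i=0$. The sequence $\Gamma(v,w)$ gives a chain $v<s_{\gm_1}v<s_{\gm_1}s_{\gm_2}v<\ldots<w$ up to the order of its commuting factors; more precisely, $s_{\gm_i}v>v$ for every $i$. To see this, use induction along the word, the roots being orthogonal. In the step $vs>v$, the old roots satisfy the claim by induction and the new root $v\al_s$ satisfies it trivially. In the step $vs<v$, we know that $(vs)^{-1}\gm_i>0$, so $v^{-1}\gm_i>0$ unless $\gm_i=vs\al_s$. In the latter case $wv^{-1}$ negates $\gm_i$, so $ws\al_s=wv^{-1}\gm_i<0$, contrary to $ws<w$. Thus $\gm_i\in v\Rm^+_{\bar0}\subset\Phi$, and positive roots in $\Phi$ have positive degree.

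By Lemma \ref{orthogonal}, $\theta$ fixes $h_{\gm_1}$. So $\gm_1-\theta\gm_1$ is a multiple of $\dt$, and its degree is $2$. Hence $\deg\dt\leqslant2$. The black roots together with $\gm_1$ and $\dt$ then span $\hat Q\otimes\C$, and $\theta=1$ on $\h$.

It follows that $\h\cap\bg'=\ag^\perp=\h^\eta\subset\kg$. Intersecting the second equality in (\ref{sums}) with $\bg_-$, we get $\bg'\cap\bg_-\subset\kg$, that is, $\lv\cap\bg_-\subset\kg_0$. Let $\bar L^{>0}$ be the closure of $\sum_{j>0}L^j$ in $L_+$. Applying $g^{-1}$ to $L_+=\kg+\bg'$ gives $L_+=\kg_0+\bar L^{>0}$. Since $\si_0(\bar L^{>0})\subset\bar\n_-$, the reflection $\si_0$ splits.

Proposition \ref{k=0} applies to $\si_0$, so $\kg_0$ is a diagonal Satake subalgebra. The element $\om\ne1$ is admissible by Lemmas \ref{flags}, \ref{Cartan} and \ref{orthogonal}.
\end{proof}

\section{Triangular K-matrices}
\label{Sec_Tri}

\subsection{Existence}

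Let $\kg_0$ be a diagonal subalgebra, generated by $\lv$ and $(1+c_\al t^{-m})e_\al$. If there is one white root $\al$, put $\la_\al=c_\al t^{-m}$. If there are two, $\al$ and $\bt$, put
$$
\la_\al=\frac{c_\bt(t+c_\al)}{t(t+c_\bt)},\qquad\la_\bt=\frac{c_\al(t+c_\bt)}{t(t+c_\al)} .
$$
For $x\in L$ of weight $\sum_\al j_\al\al$ define
$$
\si_0(x)=\prod_{\al\in\hat\Pi_\circ}\la_\al^{j_\al}\cdot x .
$$
The multiplier attached to $\dt$ has the form $c/t^2$. So $\si_0$ extends to an automorphism of $\g_F$ over $t\mapsto c/t$, with a $T$-valued function $K_0$. Substitution shows that it fixes the generators of $\kg_0$. Its square is $F$-linear and fixes a dense subalgebra, so $\si_0$ is a reflection. Expanding the $\la_\al$ at infinity, we see that $\si_0\in N_-\theta$, where $\theta$ is a monomial lift of the Satake datum.

\begin{propn}
\label{existence}
Let $\om$ be admissible and let $g$ be as in Definition \ref{def-tri}, with $\om=1$ allowed. Then the reflection $\si=g\si_0g^{-1}$ splits, and $L^\si=g(\kg_0)$.
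\end{propn}
\begin{proof}
By Lemma \ref{flags}, the point $gvI$ has position $(v,\om v)$. So the notation of Section \ref{Sec_Two} agrees with the present one, and $\eta=\om$ on $\h$. Put $\kg=g(\kg_0)\subset L^\si$. Since $\kg_0$ is spherical and contains $\lv$, we have
$$
L_+=\kg+\bg',\qquad\bg'\cap\bg_-=g(\lv\cap\bg_-)\subset\kg .
$$
By Lemma \ref{Cartan} i), $\dim\ag\geqslant\rk(1-\om)|_\h$. Admissibility and Lemma \ref{Cartan} ii) turn this into an equality. Hence (\ref{b-split}) holds, and $\h^\om=\h\cap\bg'\subset\kg$.

Therefore every element of $L_+$ is congruent modulo $\kg$ to some $y\in\bg'\cap\bar\bg_+$ with $\om y_0=-y_0$. For such $y$ we have $(\si y)_0=-y_0$, that is, $(y,\si y)\in L^*$. Thus $D^\si=\kg+(D^\si\cap L^*)$, which proves both claims.
\end{proof}

\subsection{Comparison with Satake subalgebras}

\begin{lemma}
\label{disjoint}
A triangular subalgebra is not a Satake subalgebra for any Satake datum.
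\end{lemma}
\begin{proof}
Let $\kg$ be a Satake subalgebra fixed by a reflection $\si$, and use the grading of its datum. For non-zero $y\in L_+$, let $\epsilon(y)$ be the lowest degree of $y$ plus the highest degree of $\si y$. This function is bounded, because $K$ is rational. Let $\epsilon_0$ be its minimum.

Let $M^j\subset L^j$ consist of the degree $j$ components of those $y\in L_+$ for which $y$ has degrees $\geqslant j$ and $\si y$ has degrees $\leqslant\epsilon_0-j$. The sum $M$ of the $M^j$ is non-zero. Multiplication by $(t+c/t)^{\pm1}$ shows that $M$ is stable under $t^{\mp1}$. By Lemma \ref{Satake-basic}, it is stable under $\ad L^{-j}$ for $j>0$. Thus $M$ is a graded ideal and a $\C[t,t^{-1}]$-submodule, so $M=L$. Successive approximation now gives $\epsilon(y)\leqslant\epsilon_0$ for all $y$. Hence $\epsilon$ is constant, and its value is $\epsilon(x_\al)=0$.

It follows that $\kg\cap\bg_-\subset\lv$. So $\kg$ contains the Cartan component of every element of $\kg\cap\bg_-$. A triangular subalgebra contains $g(\h)\subset\bg_-$, whose Cartan components fill $\h$. But it meets $\h$ only in $\h\cap\bg'=\h^\om\ne\h$.
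\end{proof}

\begin{proof}[Proof of Theorems \ref{thm-coideal} and \ref{thm-RE}]
By Propositions \ref{degree-two} and \ref{strange}, a dense two-sided coideal subalgebra of infinite codimension is either strange or equal to $L^\si$ for a split reflection. In the first case it is not spherical. In the second it is spherical by (\ref{sums}), and it is Satake or triangular by Propositions \ref{k=0} and \ref{k>0}. Conversely, subalgebras of the three classes are coideals, by Lemma \ref{Satake-basic} and Propositions \ref{existence} and \ref{strange}. Lemma \ref{disjoint} completes the proof of Theorem \ref{thm-coideal}.

By Proposition \ref{RE=split}, solutions of (\ref{RE}) are the same as split reflections, and a reflection is determined by $L^\si$. A Satake subalgebra of infinite codimension is a spherical two-sided coideal, so it comes from a split reflection by the previous paragraph. A triangular subalgebra comes from $g\si_0g^{-1}$, which gives the formula for $K$. Finally, $\si$ determines $\bg'$. The highest weights of the elements of $\bg'\cap\bg_-$ determine $\hat\Pi_\bullet$. The even part of $\bg'$ determines the point $gvI$, hence $\om$ and the $b_i$ by Lemma \ref{flags}. Then $\kg_0=g^{-1}(\kg)$.
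\end{proof}

\subsection{Examples}

\begin{example}
Let $\gm$ be an even real root of degree $1$. Pairing each root $\bt$ with $s_\gm\bt$, one finds that $N(s_\gm\Phi)-N(\Phi)$ is the number of roots $\bt$ for which both $\bt$ and $-s_\gm\bt$ have positive degree. These two degrees add up to $2(\bt,\gm)/(\gm,\gm)$. Suppose that this number is at most $1$ for all roots outside $\gm+\Z\dt$. Then only $\bt=\gm$ is counted, and $s_\gm$ is admissible.

For $\hat\Pi_\circ=\{\al_0\}$ we have $K_0=1$, and we obtain the solution
$$
K(t)=\exp\bigl((t-c/t)\ad e\bigr).
$$
Here $e$ can be any long root vector of a simple Lie algebra, any even root vector of $\mathfrak{sl}(m|n)$ or $\psl(n|n)$, any long root vector of $\mathfrak{sp}(2n)\subset\mathfrak{osp}(m|2n)$, or any root vector of an ideal $\mathfrak{sl}(2)\subset\g_{\bar0}$ in the exceptional cases. So triangular subalgebras exist for every $\g$ and every polarization.
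\end{example}

\begin{example}
Let $\g=\mathfrak{sl}(m|n)$, with any grading of the natural module, and let $\zeta_i$ be the weights of that module. Take $\hat\Pi_\circ=\{\al_0\}$. Mutually orthogonal even roots of degree $1$ have the form $\gm_a=\dt-\zeta_{i_a}+\zeta_{j_a}$, where all $2k$ indices are distinct and $i_a,j_a$ have equal parity. For $\om=\prod_as_{\gm_a}$, a count of roots gives
$$
N(\om\Phi)-N(\Phi)=k+2\,\#\{a<a'\mid(i_a-i_{a'})(j_a-j_{a'})>0\}.
$$
So $\om$ is admissible exactly when $i_a\mapsto j_a$ is decreasing; the partial products then form a Bruhat chain from $v$ to $\om v$. The triangular solutions with this white node are the conjugations by
$$
1+(t-c/t)\sum_{a=1}^kb_a\,e_{i_aj_a},\qquad i_1<\ldots<i_k,\quad j_1>\ldots>j_k .
$$
In the non-graded case, this is the monotonicity condition met in the quantum lists of \cite{Mud,RV1}. Definition \ref{def-tri} is its form for an arbitrary root system.
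\end{example}

\end{document}
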